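\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\vt}{\,\|\,}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
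\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{\Large\bf Littlewood--Richardson polynomials\\
and the dual canonical basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A product of two double Schur functions is a sum of Temperley--Lieb
immanants, indexed by noncrossing matchings. We give a combinatorial
rule, manifestly positive in the sense of W.~Graham, for the expansion
of each summand in double Schur functions. This splits A.~Molev's
Littlewood--Richardson polynomials into positive parts and gives a
formula for them which is visibly symmetric in the two factors.
We then extend the positivity from Temperley--Lieb immanants to the
whole dual canonical basis: every Kazhdan--Lusztig immanant of a flagged
factorial Jacobi--Trudi matrix is a Graham-positive combination of
double Schubert polynomials. Haiman's Schur positivity theorem for
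immanants is a specialization.
\end{abstract}

\section{Introduction}

Fix variables $x=(x_1,\dots,x_n)$ and parameters $a=(a_i)$, $i\in\ZZ$.
The {\it double Schur polynomial\/} of a partition $\la$ is
\begin{equation}\label{dsp}
s_\la(x\vt a)=\sum_T\prod_{\al\in\la}
\big(x_{T(\al)}-a_{T(\al)-c(\al)}\big).
\end{equation}
Here $c(\al)=j-i$ is the content of the box $\al=(i,j)$, and $T$ runs
over the fillings of $\la$ by $1,\dots,n$ with weakly decreasing rows
and strictly decreasing columns. The {\it Littlewood--Richardson
polynomials\/} are the coefficients in
\[
s_\la(x\vt a)\,s_\mu(x\vt a)=\sum_\nu c_{\la\mu}^\nu(a)\,s_\nu(x\vt a),
\]
where $\nu$ has at most $n$ rows. They do not depend on $n$, because
the substitution $x_n=a_n$ in \eqref{dsp} lowers $n$ by one.
Call a polynomial in $a$ {\it positive\/} if it lies in
$\ZZ_{\ge0}[a_i-a_j:i<j]$. Positivity of $c_{\la\mu}^\nu(a)$ is a case
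of Graham's theorem \cite{Gr}. The main theorem of Molev
\cite[Theorem~2.1]{M}, found independently by Kreiman \cite{Kr},
exhibits it by a sum over barred tableaux. It builds on the rule of
Molev and Sagan \cite{MS} and is equivalent to the earlier puzzle rule
of Knutson and Tao \cite{KT}.

In this paper we show that the product can be cut into smaller pieces
for which such a rule still exists. By the work of Rhoades and Skandera
\cite{RS1} on products of minors, there is a decomposition
\begin{equation}\label{tl}
s_\la(x\vt a)\,s_\mu(x\vt a)=\sum_{D\sim(\la,\mu)}s_D(x\vt a)
\end{equation}
into {\it Temperley--Lieb immanants}, summed over the arc diagrams $D$
compatible with the pair $(\la,\mu)$; see Section~\ref{sec:mr}.
In general $s_D$ is a combination of products with coefficients of both
signs, such as $s_{(3,1)}s_{(2,2,1)}-s_{(3)}s_{(2,2,2)}$.
Our first main result, Theorem~\ref{thm:rule}, is a manifestly positive
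rule for the expansion of $s_D(x\vt a)\,s_\ka(x\vt a)$, for every $D$
and every partition $\ka$. Taking $\ka=\varnothing$ and summing over $D$
gives a positive formula for $c_{\la\mu}^\nu(a)$. The symmetry in $\la$
and $\mu$, which is hidden in the rule of \cite{M}, is evident in this
formula.

The $s_D$ come from the quadratic part of the dual canonical basis of
the coordinate ring of a Grassmannian, when the Pl\"ucker coordinates
are replaced by double Schur polynomials. It is natural to ask whether
positivity holds for the whole basis. Our second main result,
Theorem~\ref{thm:kl}, shows that it does. More generally, all
Kazhdan--Lusztig immanants of flagged factorial Jacobi--Trudi matrices
expand positively in double Schubert polynomials. That proof is
geometric: we do not obtain a combinatorial rule for arbitrary
Kazhdan--Lusztig immanants.

The rules of \cite{KT,Kr,M} have been extended to other products of
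Schubert classes, for instance on two-step flag varieties \cite{Bu}
and for separated descents \cite{KZ}. Recently Lam \cite{L} and Spink
and Tewari \cite{ST} gave nonnegative formulas for all products of
ordinary Schubert polynomials, and Gao and Xiong \cite{GX} proved
positivity for products of double Schubert polynomials with two sets of
parameters. These results concern products, and do not determine the
signs in the alternating sums considered here.
The closest results on immanants have no parameters. For $a=0$, Schur
positivity of Kazhdan--Lusztig immanants of unflagged Jacobi--Trudi
matrices is due to Haiman \cite{H}; see also \cite{RS2}.
Nguyen and Pylyavskyy \cite{NP} found a rule for the Temperley--Lieb
case by means of crystals, and Paten and Woodruff \cite{PW} studied
the flagged Temperley--Lieb case with respect to key positivity,
a weaker property than Schubert positivity.

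Our rule keeps the barred and unbarred entries of \cite{MS,M}.
The new feature is that both factors are read simultaneously, one
parameter at a time. The sequence recording the bars is then not always
a partition, and we repair it by moves derived from the Yang--Baxter
equation in the form used by Fomin and Kirillov \cite{FK}.

We will need the following notation. Let $\pi_i$ interchange $x_i$ and
$x_{i+1}$, let $\di_i=(x_i-x_{i+1})^{-1}(1-\pi_i)$, and let $\di$ be
the divided difference operator of the longest element of $S_n$.
For $\rho\in\ZZ_{\ge0}^n$ put
\[
\vp_\rho=\prod_{i=1}^n(x_i-a_n)(x_i-a_{n-1})\cdots(x_i-a_{i-\rho_i+1}).
\]
If $\rho$ is a partition, then $\di\vp_\rho=s_\rho(x\vt a)$ by the
bialternant formula \cite[6th Variation]{Mac}. With $u_i=a_{n-i+1}$
this is the factorial Schur polynomial $s_\rho(x|u)$.

\section{Multiplication rule}\label{sec:mr}

Represent a partition $\la$ by {\it beads\/} on the sites
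$\la_j-j+1\in\ZZ$, $j\ge1$. Adding a box of content $c$ moves a bead
from $c$ to $c+1$. For a pair $(\la,\mu)$ let $m(c)\in\{0,1,2\}$ be the
total number of beads on the site $c$. An {\it arc diagram\/} $D$
consists of such a function $m$ and a perfect matching of the sites
with $m(c)=1$ by noncrossing arcs drawn above the line. We call $D$
{\it compatible\/} with $(\la,\mu)$, and write $D\sim(\la,\mu)$, if the
pair has the same function $m$ and every arc joins a bead of $\la$ to
a bead of $\mu$. The only diagram compatible with
$(\varnothing,\varnothing)$ is denoted by $D_0$.
The relations \eqref{tl} define the polynomials $s_D(x\vt a)$ uniquely;
we recall why in Lemma~\ref{lem:gen}.

The {\it move\/} $E_c=E_c^{(1)}$ changes the pair $(m(c),m(c+1))$ and
the arcs of a diagram as follows.
\begin{itemize}
\item $(1,0)\to(0,1)$ or $(2,1)\to(1,2)$: the end of an arc passes
from one of the two sites to the other.
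\item $(2,0)\to(1,1)$: a new arc joins $c$ and $c+1$.
\item $(1,1)\to(0,2)$: if $c$ and $c+1$ are joined, their arc is erased
and we say that a {\it loop\/} is closed. Otherwise their two arcs are
merged into one.
\end{itemize}
The move $E_c^{(2)}$ is $(2,0)\to(0,2)$, and $E_c^{(0)}$ does nothing.
In all other cases the moves are undefined.

A {\it state\/} is a pair $(\rho,C)$, where $\rho\in\ZZ_{\ge0}^n$ and $C$
is an arc diagram. A {\it step in row $i$} is either {\it barred}, in
which case $\rho_i$ increases by one, or {\it unbarred}, in which case
$\rho$ is unchanged. For $p\in\ZZ$, {\it round $p$} transforms a state
in four stages.
\begin{enumerate}
\item Choose $e_1,\dots,e_n\in\{0,1,2\}$ and apply the moves
$E_{n-p}^{(e_n)},\dots,E_{1-p}^{(e_1)}$ in this order.
\item Make a step in each row $i$ with $e_i\ge1$. Call $i<n$
{\it critical\/} if now $\rho_{i+1}>\rho_i$, and the site $i+1-p$
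carried two beads at the start of the round. Every critical $i$ is
required to satisfy $(e_i,e_{i+1})=(0,2)$.
\item For each $i$ with $e_i=2$, increase $\rho_{i-1}$ by one if $i-1$
is critical, and make a second step in row $i$ otherwise.
\item For $i<n$ put $k=\rho_{i+1}-\rho_i$ and $c=i+1-p$. Call $i$
{\it active\/} if $k>0$, unless $k=1$ and $(m(c),m(c+1))=(2,0)$ in the
current diagram. As long as there are active indices, take the smallest
one, apply $E_c^{(k)}$ and increase $\rho_i$ by $k$.
\end{enumerate}
Choices which violate the requirement in stage 2 or lead to an undefined
move are discarded. We will see that $k\le2$ in stage 4. This stage
involves no choice, and it terminates because it increases $\sum\rho_i$
and preserves $\max\rho_i$.

Let $\ka$ be a partition with at most $n$ rows. A {\it history from
$\ka$ to $(\nu,D)$} is a way of performing the rounds
$p=n,n-1,n-2,\dots$, starting from $(\ka,D_0)$, so that the state is
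eventually constant and equal to $(\nu,D)$. Each unbarred step has a
row $i$, a round $p$ and a current value $\rho_i$. The history is
{\it admissible\/} if $i-\rho_i<p$ for all its unbarred steps.

\begin{thm}\label{thm:rule}
For every arc diagram $D$ we have
\[
s_D(x\vt a)\,s_\ka(x\vt a)=\sum_\nu c_{D\ka}^\nu(a)\,s_\nu(x\vt a)
\]
with
\begin{equation}\label{rule}
c_{D\ka}^\nu(a)=\sum_h 2^{\,\mathrm{loops}(h)}
\prod_{\text{\rm unbarred steps of }h}\big(a_{i-\rho_i}-a_p\big),
\end{equation}
where $h$ runs over the admissible histories from $\ka$ to $(\nu,D)$.
In particular, $c_{D\ka}^\nu(a)$ is positive, and
\begin{equation}\label{split}
c_{\la\mu}^\nu(a)=\sum_{D\sim(\la,\mu)}c_{D\varnothing}^\nu(a).
\end{equation}
\end{thm}

The pair $(\la,\mu)$ enters the right hand side of \eqref{split} only
through compatibility, which does not depend on the order of the pair.
So the same histories, with the same weights, compute
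$c_{\la\mu}^\nu(a)$ and $c_{\mu\la}^\nu(a)$. We give two examples
and then the proof.

\begin{example}\label{ex:one}
Two diagrams are compatible with $(2,1)$ and $(1)$: the diagram $D_1$
with arcs $\{-1,0\},\{1,2\}$, and $D_2$ with arcs $\{-1,2\},\{0,1\}$.
Take $n=3$ and $\ka=\varnothing$. The table lists the admissible
histories by the rows of their steps. The asterisk marks a round where
$2$ is critical, so that $e_3=2$ and $\rho_2$ increases in stage 3.
\[
\begin{array}{c|c|c|c|c|c|c}
p=3&p=2&p=1&p=0&\nu&D&\text{weight}\\ \hline
\bar3^{\,*}&\bar1& &\bar1&(2,1,1)&D_1&1\\
 &\bar1,\ \bar2&\bar1&\bar1&(3,1)&D_1&1\\
 &\bar1,\ \bar2&\bar1&1&(2,1)&D_1&a_{-1}-a_0\\
 &\bar1,\ \bar2&1&\bar1&(2,1)&D_1&a_0-a_1\\
 &\bar1,\ \bar2,\ 2& &\bar1&(2,1)&D_1&a_1-a_2\\
 &\bar1,\ \bar2&\bar1,\ \bar2& &(2,2)&D_2&1
\end{array}
\]
Thus $s_{(2,1)}s_{(1)}$ is the sum of
$s_{D_1}=s_{(3,1)}+s_{(2,1,1)}+(a_{-1}-a_2)\,s_{(2,1)}$ and
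$s_{D_2}=s_{(2,2)}$.
\end{example}

\begin{example}
Only one diagram $D$ is compatible with $(2)$ and $(2,1)$, and three
admissible histories lead from $\varnothing$ to $((2,2),D)$.
The first is the last line of the table, followed by an unbarred $1$
in round $0$. The second is the last line with the bar removed from $1$
in round $1$; here $\rho$ becomes $(1,2,0)$, and stage 4 applies $E_1$.
The third begins with round $2$ of the fifth line and has the critical
index $1$ in round $1$. The weights are $a_{-1}-a_0$, $a_0-a_1$ and
$a_1-a_2$. Their sum $a_{-1}-a_2$ agrees with \cite[Example~2.2]{M}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
The argument consists of five lemmas. As in \cite{MS,M}, we first give
the factor $s_D$ its own parameters $b=(b_i)$, $i\in\ZZ$.

Let $\Fc$ be the free module with a basis indexed by all partitions.
Let $\ve_c$ add a box of content $c$, or give zero if this is impossible.
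Then $\ve_c^2=\ve_c\ve_{c\pm1}\ve_c=0$, and $\ve_c$ commutes with
$\ve_d$ for $|c-d|>1$. On $\Fc\otimes\Fc$, with basis $|\la,\mu\rangle$,
put
\[
R_c(y)=(1+y\ve_c)\otimes(1+y\ve_c)=1+yE_c+y^2E_c^{(2)}.
\]
The relations for the $\ve_c$ give
\begin{gather}
E_c^2=2E_c^{(2)},\qquad
E_{c+1}E_cE_{c+1}=E_{c+1}^{(2)}E_c+E_cE_{c+1}^{(2)},\label{serre}\\
R_{c+1}(y)R_c(y+z)R_{c+1}(z)=R_c(z)R_{c+1}(y+z)R_c(y).\label{ybe}
\end{gather}
For an arc diagram $C$ let $|C\rangle$ be the sum of the
$|\la,\mu\rangle$ with $C\sim(\la,\mu)$. Inspection of the sites $c$
and $c+1$ shows that the operator $E_c^{(k)}$ acts on $|C\rangle$ by
the move of the same name. There is a factor $2$ if a loop is closed,
and the result is zero if the move is undefined. Let $M$ be the span of
the vectors $|C\rangle$, and set
\[
G_p=R_{1-p}(x_1-b_p)\,R_{2-p}(x_2-b_p)\cdots R_{n-p}(x_n-b_p).
\]

\begin{lem}\label{lem:gen}
The vectors $|C\rangle$ form a basis of $M$. The relations \eqref{tl}
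have a unique solution, and
\[
\cdots G_{n-2}G_{n-1}G_n|D_0\rangle=\sum_C s_C(x\vt b)\,|C\rangle.
\]
\end{lem}

\begin{proof}
Fix the function $m$, and order the pairs lexicographically by the
owners of the single beads, read from the left. The extreme term of
$|C\rangle$ gives the left ends of all arcs to $\la$. These ends
determine the noncrossing matching, which proves independence.

Now expand the product in one tensor factor. Label a box by $i$ if it
is added by a factor containing $x_i$. A box with label $i$ and content
$c$ has $p=i-c$ and weight $x_i-b_{i-c}$. Boxes are added in order of
decreasing $p$, and of decreasing $i$ for equal $p$. Hence a box comes
after its left neighbour exactly when its label is weakly smaller, and
after its upper neighbour exactly when its label is strictly smaller.
By \eqref{dsp}, the left hand side equals
$\sum s_\la(x\vt b)s_\mu(x\vt b)|\la,\mu\rangle$. Its component with
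any given function $m$ lies in $M$, and the lemma follows.
\end{proof}

Fix $D$, and let $\xi$ be the coefficient of $|D\rangle$, a linear
function on $M$. Choose $q<n$ so that $D$ has no beads on the sites
$\ge1-q$. Then $\xi R_c(y)=\xi$ for $c\ge1-q$. Put $\xi_q=\xi$ and
$\xi_p=\xi_{p-1}G_p$ for $p>q$. By Lemma~\ref{lem:gen},
$\xi_n(|D_0\rangle)=s_D(x\vt b)$.

\begin{lem}\label{lem:cov}
If $v\in M$ does not depend on $x_i,x_{i+1}$, then
\begin{equation}\label{cov}
\di_i\,\xi_p(v)=\xi_p(E_{i-p}v)-(x_i-x_{i+1})\,\xi_p(E_{i-p}^{(2)}v).
\end{equation}
\end{lem}

\begin{proof}
Put $c=i-p$ and $y=x_{i+1}-x_i$. The claim is equivalent to
$\pi_i\xi_p=\xi_pR_c(y)$, which holds for $p=q$. By induction,
$\pi_i\xi_p=\xi_{p-1}R_{c+1}(y)\,(\pi_iG_p)$. Move $R_{c+1}(y)$ past
the first $i-1$ factors and apply \eqref{ybe} with $z=x_i-b_p$.
This restores the order of $x_i$ and $x_{i+1}$ and leaves a factor
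$R_c(y)$, which commutes with the remaining factors.
\end{proof}

Define
\[
\langle\rho,C\rangle_p=\di\big(\vp_\rho\,\xi_p(|C\rangle)\big).
\]
Recall that $\di f$ depends only on $\di_if$, and also only on
$\di_{i+1}\di_i\di_{i+1}f$, for any fixed $i$. Note that $\vp_\rho$
is symmetric in $x_i,x_{i+1}$ when $\rho_{i+1}=\rho_i+1$.

Give weight $2$ to a loop and weight $a_{i-\rho_i}-b_p$ to an unbarred
step. Call a state {\it $p$-reduced\/} if $\rho_{i+1}>\rho_i$ happens
only when $\rho_{i+1}=\rho_i+1$ and $(m(i-p),m(i+1-p))=(2,0)$.
The initial state is $n$-reduced, and stage 4 ensures that round $p$
ends in a $(p-1)$-reduced state.

\begin{lem}\label{lem:round}
Let $(\rho,C)$ be $p$-reduced, $p>q$. Then $\langle\rho,C\rangle_p$ is
the weighted sum of the values $\langle\ \cdot\ \rangle_{p-1}$ over all
outcomes of stages {\rm 1--3}. Each outcome has the following property
for all $i<n$:
\begin{equation}\label{star}
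\begin{gathered}
\rho_{i+1}-\rho_i\le2,\quad\text{and equality implies}\\
i+2\le n,\qquad \rho_{i+2}=\rho_{i+1},\qquad m(i+3-p)=2.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Put $y_i=x_i-b_p$. Since
$y_i=(x_i-a_{i-\rho_i})+(a_{i-\rho_i}-b_p)$, multiplying $\vp_\rho$
by $y_i$ amounts to summing over the two possible steps in row $i$.
Write
\[
G_p=\sum_{S\subseteq\{1,\dots,n\}}\Big(\prod_{i\in S}y_i\Big)
B_1\cdots B_n,\qquad
B_i=\begin{cases}E_{i-p}+y_iE_{i-p}^{(2)},&i\in S,\\
1,&i\notin S.\end{cases}
\]
Absorbing $\prod_{i\in S}y_i$ into $\vp_\rho$ produces the steps of
stage 2. Fix $S$ and these steps, and let $\rho'$ be the resulting
sequence. Up to its weight, the corresponding term is
\begin{equation}\label{term}
\di\big(\vp_{\rho'}\,\xi_{p-1}(B_1\cdots B_n|C\rangle)\big).
\end{equation}

Let $i$ be critical. The site $i+1-p$ is occupied in $C$, so
$\rho_{i+1}\le\rho_i$. Therefore row $i+1$ has made a barred step,
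row $i$ has not, and $\rho'_{i+1}=\rho'_i+1$. In particular $i+1\in S$,
the index $i+1$ is not critical, and $\vp_{\rho'}$ is symmetric in
$x_i,x_{i+1}$. Put
\[
A=E_{i-p},\quad E=E_{i+1-p},\quad
\eta=\xi_{p-1}B_1\cdots B_{i-1},\quad v=B_{i+2}\cdots B_n|C\rangle.
\]
The factors $B_j$ occurring here do not involve $x_i,x_{i+1}$, and
those with $j<i$ commute with $E$. Hence \eqref{cov} holds with $\eta$
and $E$ in place of $\xi_p$ and $E_{i-p}$. In every term of $v$ the
site $i+1-p$ has two beads, so $Av=0$ and $A^{(2)}Ev=0$. Moreover,
$E^{(2)}$ kills any diagram with a bead on $i+2-p$, and $E$ kills any
diagram with two beads there. Using \eqref{serre}, we find
\begin{align*}
\di_i\,\eta(Ev)&=2\,\eta(E^{(2)}v),&
\di_i\,\eta(y_{i+1}E^{(2)}v)&=-\eta(E^{(2)}v),\\
\di_i\,\eta(AEv)&=\eta(AE^{(2)}v),&
\di_i\,\eta(y_{i+1}AE^{(2)}v)&=-\eta(AE^{(2)}v),
\end{align*}
and $\di_i\,\eta(y_iy_{i+1}A^{(2)}E^{(2)}v)=0$. Thus
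$\di_i\,\eta(B_iB_{i+1}v)=0$ if $i\in S$, while for $i\notin S$
\[
\di_i\,\eta(B_iB_{i+1}v)=\eta(E^{(2)}v)
=\di_i\,\eta\big((x_i-a_{i-\rho'_i})E^{(2)}v\big).
\]
So in \eqref{term} we may replace $B_iB_{i+1}$ by $0$ in the first
case and by $(x_i-a_{i-\rho'_i})E^{(2)}$ in the second. This is exactly
the requirement $(e_i,e_{i+1})=(0,2)$, together with the increase of
$\rho_i$ in stage 3. The new factor involves only $x_i$ and $E$, so the
replacement can be made for all critical indices in turn. Expanding the
remaining factors $B_i$ and absorbing their $y_i$ gives the second
steps. This proves the first claim.

To check \eqref{star}, suppose first that $e_{i+1}\ge1$. Then the site
$i+1-p$ is occupied in $C$, so $\rho_{i+1}-\rho_i$ is at most $0$
initially and at most $1$ after stage 2. Row $i+1$ makes a second step
only if $e_{i+1}=2$ and $i$ is not critical, and then the difference
was at most $0$ after stage 2. So it ends at most $1$. If $e_{i+1}=0$
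and $i+1$ is not critical, then $\rho_{i+1}$ does not change, and the
same bound holds. Finally, if $i+1$ is critical, then $\rho_{i+1}$
increases by exactly one and becomes equal to $\rho_{i+2}$, while the
move $E^{(2)}_{i+2-p}$ puts two beads on $i+3-p$.
\end{proof}

\begin{lem}\label{lem:str}
Let a state satisfy \eqref{star}, and let $i$ be its smallest active
index. If the move prescribed by stage {\rm 4} is undefined, then
$\langle\rho,C\rangle_{p-1}=0$. Otherwise the operation preserves both
$\langle\rho,C\rangle_{p-1}$ and \eqref{star}.
\end{lem}

\begin{proof}
Let $k\in\{1,2\}$ and $c$ be as in stage 4, and put
$f_j=\xi_{p-1}(E_c^{(j)}|C\rangle)$, $\al=a_{i-\rho_i}$ and
$\be=a_{i-\rho_i-1}$. Let $\rho'$ be obtained by increasing $\rho_i$
by $k$. The claims about the value amount to
\begin{equation}\label{push}
\di(\vp_\rho f_0)=\di(\vp_{\rho'}f_k).
\end{equation}

If $k=1$, then $f_2=0$ because $i$ is active. So $\di_if_0=f_1$ by
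\eqref{cov}. In particular $f_1$ is symmetric in $x_i,x_{i+1}$, whence
$\di_if_0=\di_i((x_i-\al)f_1)$. Since $\vp_\rho$ has the same symmetry,
\eqref{push} follows.

If $k=2$, then \eqref{star} gives $\vp_\rho=g\,(x_{i+1}-\al)$ with $g$
symmetric in $x_i,x_{i+1},x_{i+2}$. It also gives $m(c+2)=2$, so that
$f_0,f_1,f_2$ are killed by $\di_{i+1}$. The polynomial $f_2$ is killed
by $\di_i$ as well. Therefore
\begin{align*}
\di_{i+1}\di_i\di_{i+1}\big((x_{i+1}-\al)f_0\big)
&=\di_{i+1}\big(f_1-(x_i-x_{i+1})f_2\big)=f_2\\
&=\di_{i+1}\di_i\di_{i+1}\big((x_i-\al)(x_i-\be)(x_{i+1}-\al)f_2\big),
\end{align*}
which again proves \eqref{push}.

Suppose that the move is defined. It does not affect condition
\eqref{star} at the indices $j>i$. The indices $j<i-1$ are inactive,
so their differences are and remain at most $1$. At $i$ the difference
becomes $0$. It remains to consider $i-1$. This index was inactive and
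$m(c)>0$, so $\rho_i\le\rho_{i-1}$. Thus $\rho'_i-\rho'_{i-1}\le k$.
If this difference is $2$, then $k=2$, the site $c+1$ now has two
beads, and $\rho'_{i+1}=\rho'_i$, as required.
\end{proof}

Since $s_D(x\vt b)$ is symmetric in $x$, we have
$\langle\ka,D_0\rangle_n=s_D(x\vt b)\,s_\ka(x\vt a)$. Apply
Lemmas~\ref{lem:round} and~\ref{lem:str} for $p=n,\dots,q+1$. We reach
$q$-reduced states $(\nu,C)$, and $\langle\nu,C\rangle_q=0$ unless
$C=D$. In that case the sites $\ge1-q$ are empty, so $\nu$ is a
partition and $\langle\nu,D\rangle_q=s_\nu(x\vt a)$. A history ending
with $D$ does nothing in the rounds $p\le q$, as beads only move to the
right. Hence
\begin{equation}\label{ab}
s_D(x\vt b)\,s_\ka(x\vt a)=\sum_\nu s_\nu(x\vt a)
\sum_h2^{\,\mathrm{loops}(h)}
\prod_{\text{unbarred steps}}\big(a_{i-\rho_i}-b_p\big),
\end{equation}
where $h$ runs over {\it all\/} histories from $\ka$ to $(\nu,D)$.
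It remains to put $b=a$ and use the following lemma.

\begin{lem}
If no unbarred step of a history has $i-\rho_i=p$, then the history is
admissible.
\end{lem}

\begin{proof}
At the start of round $p$ there are no beads to the right of $n-p$.
We claim that at this moment
\begin{equation}\label{inv}
m(i-p)>0\quad\Longrightarrow\quad\rho_i\ge i-p\qquad(1\le i\le n).
\end{equation}
Row $i$ makes steps only if $m(i-p)>0$, so \eqref{inv} and the
hypothesis give $\rho_i>i-p$ at each unbarred step of round $p$.
Thus the claim implies the lemma.

The claim is clear for $p=n$. Assuming it for $p$, we show that from
the end of stage 3 onwards, $m(i+1-p)>0$ implies $\rho_i>i-p$. If
$e_i\ge1$, this inequality holds after the first step in row $i$,
whether it is barred or not. If $e_i=0$ and the site $i+1-p$ is occupied
after stage 3, then it was occupied at the start of the round. At that
moment $i<n$ and $\rho_i\ge\rho_{i+1}\ge i+1-p$, because the state was
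$p$-reduced. Finally, an operation of stage 4 at $i$ takes beads from
$i+1-p$ to $i+2-p$. Just before it we have $\rho_{i+1}>\rho_i>i-p$,
so $\rho_{i+1}>i+1-p$.
\end{proof}

Theorem~\ref{thm:rule} now follows from \eqref{ab}.
\end{proof}

\begin{remark}
(i) The triangularity in Lemma~\ref{lem:gen} expresses $s_D$ as an
integer combination of products $s_\la s_\mu$, with coefficients
independent of $n$. Hence $c_{D\ka}^\nu(a)$ is stable: it does not
depend on $n$, provided $\ka$ and $\nu$ have at most $n$ rows.

(ii) Formula \eqref{ab} is manifestly positive in the differences
$a_i-b_j$. For the unique diagram compatible with $(\la,\varnothing)$
it computes the coefficients of Molev and Sagan \cite{MS}.
\end{remark}

\section{Applications}

\subsection{Grassmannians and quantum immanants}

Consider the Grassmannian of $n$-planes in $\CC^N$, with torus weights
$t_1,\dots,t_N$. Under the specialization $a_i=-t_{N-n+i}$ for
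$n-N<i\le n$, the polynomials $s_\la(x\vt a)$ represent its equivariant
Schubert classes \cite[Section~3.1]{M}. Theorem~\ref{thm:rule} then
splits the product of two such classes into Graham-positive classes
indexed by arc diagrams. An unbarred step contributes the root
$t_{N-n+p}-t_{N-n+i-\rho_i}$.

Under the specialization $a_i=-i$, the $s_\la(x\vt a)$ become the
Harish-Chandra images of the quantum immanants \cite[Section~3.2]{M}.
So each arc diagram defines a Casimir element for $\mathfrak{gl}_n$
which is a nonnegative integer combination of quantum immanants.
Here an unbarred step contributes the positive integer $\rho_i-i+p$.

\subsection{Differences of products}

A rule for $c_{\la\mu}^\nu(a)$ alone does not compare different
products. Formula \eqref{split} does, since its terms are shared by
many pairs.

\begin{cor}
Suppose that every arc diagram compatible with $(\la,\mu)$ is compatible
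with $(\wt\la,\wt\mu)$. Then
$c_{\wt\la\wt\mu}^\nu(a)-c_{\la\mu}^\nu(a)$ is positive. It is the sum
of the expressions \eqref{rule}, with $\ka=\varnothing$, over the
diagrams compatible with the second pair and not with the first.
The hypothesis holds for the union $\wt\la=\la\cup\mu$ and the
intersection $\wt\mu=\la\cap\mu$ of Young diagrams.
\end{cor}

\begin{proof}
Only the last claim needs an argument. Let $N_\la(c)$ count the beads
of $\la$ on the sites $\ge c$. Union and intersection correspond to the
maximum and minimum of these functions. So the two pairs have the same
function $m$, and the difference $d=N_\la-N_\mu$ is replaced by $|d|$.
If $D\sim(\la,\mu)$, the single beads under an arc are matched among
themselves. Hence at the two ends of the arc $d$ jumps between the same
two consecutive integers, in opposite directions. The same is then true
of $|d|$, so $D\sim(\wt\la,\wt\mu)$.
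\end{proof}

For $a=0$ the last case is the inequality of Lam, Postnikov and
Pylyavskyy \cite{LPP}; an equivariant form was conjectured in
\cite[Conjecture~1.15]{GKL}.

\section{Positivity for all Kazhdan--Lusztig immanants}

Let $u=(u_1,u_2,\dots)$. For $1\le k\le n$ and $l\ge1$ set
\begin{equation}\label{H}
H_{kl}=\sum_{j=1}^k
\frac{(x_j-u_1)\cdots(x_j-u_{l-1})}
{\prod_{i\le k,\ i\ne j}(x_j-x_i)}.
\end{equation}
This is $s_{(l-k)}(x_1,\dots,x_k|u)$ if $l\ge k$, and zero otherwise.
The matrix $H$ is obtained from the numerator of the bialternant formula
by taking divided differences of its rows. So its maximal minor in the
columns $\la_n+1,\dots,\la_1+n$ equals $s_\la(x|u)$.

Fix $1\le k_1\le\dots\le k_r\le n$ and $1\le l_1\le\dots\le l_r$.
For $w\in S_r$, the {\it Kazhdan--Lusztig immanant\/} \cite{RS2} of the
matrix $(H_{k_il_j})$ is
\[
I_w(x|u)=\sum_{v\ge w}(-1)^{\ell(v)-\ell(w)}P_{w_0v,\,w_0w}(1)
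\prod_{i=1}^rH_{k_i\,l_{v(i)}},
\]
where $w_0$ is the longest element of $S_r$ and the $P_{y,z}$ are the
Kazhdan--Lusztig polynomials. We write $\Sch_\si(x;u)$ for the double
Schubert polynomials, with $\Sch_{21}=x_1-u_1$.

\begin{thm}\label{thm:kl}
For all $w$ and all choices of the $k_i$ and $l_j$ the following hold.

{\rm(i)} The coefficients of $I_w(x|u)$ in the basis $\Sch_\si(x;u)$
lie in $\ZZ_{\ge0}[u_j-u_i:j>i]$.

{\rm(ii)} If $u'$ is a second sequence of parameters and $\tau$ is any
permutation, then the coefficients of $I_w(x|u')\,\Sch_\tau(x;u)$ in
the basis $\Sch_\si(x;u)$ lie in $\ZZ_{\ge0}[u_i-u'_j:i,j\ge1]$.
\end{thm}

The idea is to realize the immanant as the class of an effective cycle
in a space of matrices over $\CC[z]/(z^r)$. It is guided by the use of
Mirkovi\'c--Vilonen cycles for Schubert positivity in \cite{LR}, and by
the relation between these cycles and the dual canonical basis
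\cite{BKK,CB}. We will not need the results of those papers.

\begin{proof}
Take $N\ge l_r$ large, and let $\Ac$ be the space of $n\times N$
matrices $\psi$ whose entries are polynomials in $z$ of degree less
than $r$. We also view it as $\Mat_{n\times N}(K)$, where
$K=\CC[z]/(z^r)$. The torus $T=(\CC^*)^n\times(\CC^*)^N$ scales the
entry $\psi_{ij}$ with weight $x_i-u_j$. A $T$-invariant cycle $Z$ in
$\Ac$ has a class $[Z]\in A_T^*(\Ac)=\ZZ[x,u_1,\dots,u_N]$. The same
applies to $\Mat_{n\times N}(\CC)$. In the latter space, lower triangular
matrices acting on the left and upper triangular matrices acting on the
right have finitely many orbits. The orbit closures are the matrix
Schubert varieties, whose classes are the double Schubert polynomials
\cite{F,KM}.

Let $V=\CC^r$. Choose distinct integers $t_1,\dots,t_r$ forming the
weight of a very ample line bundle $L$ on the flag variety of $V$.
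Let $\Sc$ be the variety of quadruples $(s,X,F,F')$, where $s\in\CC$,
the operator $X\in\operatorname{End}V$ preserves the complete flags $F$
and $F'$, and $X$ acts on $F_i/F_{i-1}$ by $st_i$. For $s\ne0$ let $V_i$
be the eigenline with eigenvalue $st_i$. Then
\[
F_j=V_1\oplus\dots\oplus V_j,\qquad
F'_j=V_{y(1)}\oplus\dots\oplus V_{y(j)}
\]
for a unique $y\in S_r$. Let $\Sc_y$ be the closure of the locus with
$s\ne0$ and a given $y$, and let $\Lambda_y$ be the divisor of the
function $s$ on $\Sc_y$. It is a $\GL(V)$-invariant cycle on the
Steinberg variety $\{s=0\}\subset\Sc$. The first lemma is a known
consequence of Ginzburg's work \cite{Gi}; we recall the derivation.

\begin{lem}\label{lem:cc}
For each $y'\in S_r$ the cycle
$\sum_{y\le y'}(-1)^{\ell(y')-\ell(y)}P_{y,y'}(1)\,\Lambda_y$
is effective.
\end{lem}

\begin{proof}
We use \cite[Theorem~3.2]{Gi} in the following form. Let $f$ be a regular
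function on a smooth variety $Y$, let $C$ be a smooth closed subvariety
of $\{f\ne0\}$, and let $j:C\to Y$ be the inclusion. Then the
characteristic cycle of $Rj_*\mathbb Q_C[\dim C]$ is the specialization
at $s=0$ of the family $T_C^*Y+s\,d\log f$. Signs are chosen so that
perverse sheaves have effective characteristic cycles.

By equivariance we may fix $F'$. Let $B$ be its stabilizer. On $\Sc_y$,
for $s\ne0$, the flag $F$ ranges over the Schubert cell $C_y$ of
dimension $\ell(y)$ indexed by $y^{-1}$. The extremal weight section
$f_y$ of $L$ is $B$-semi-invariant on $\overline C_y$ and vanishes there
exactly on the boundary. The triples $(s,X,F)$ form the family of
cotangent bundles twisted by $sL$, with moment map $X$. The operator $X$
preserves $F'$ exactly when the covector annihilates the action of the
unipotent radical of $B$. This radical is transitive on $C_y$ and fixes
$f_y$ there. So in a local trivialization of $L$ the part $s\ne0$ of
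$\Sc_y$ is the conormal bundle of $C_y$ shifted by $s\,d\log f_y$.
Hence $\Lambda_y$ is the characteristic cycle of
$Rj_*\mathbb Q_{C_y}[\ell(y)]$.

The direct image and the extension by zero have the same class in the
Grothendieck group. By \cite{KL}, the intersection cohomology of
$\overline C_{y'}$ has local Euler characteristic
$P_{y^{-1},y'^{-1}}(1)=P_{y,y'}(1)$ along $C_y$. Thus the cycle in the
lemma is the characteristic cycle of the perverse sheaf
$\mathrm{IC}(\overline C_{y'})$.
\end{proof}

\begin{lem}\label{lem:eff}
There is an effective cycle $Z$ in $\Ac$ with $[Z]=I_w(x|u)$. Its
components are stable under left multiplication by the lower triangular
subgroup of $\GL_n(\CC)$ and right multiplication by the upper
triangular subgroup of $\GL_N(K)$.
\end{lem}

\begin{proof}
Put $d_j=\#\{i:l_i\le j\}$ and $d'_j=\#\{i:k_i\ge j\}$. Consider the
tuples consisting of a point $(s,X,F,F')\in\Sc$, vectors
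$g_1,\dots,g_n$ generating $V$ as a $\CC[X]$-module, and a matrix
$\psi\in\Ac$, such that
\begin{equation}\label{cond}
g_j\in F'_{d'_j}\quad(1\le j\le n),\qquad
\sum_{i=1}^n\psi_{ij}(X)\,g_i\in F_{d_j}\quad(1\le j\le N).
\end{equation}
The choices of $g$ form an open subset of a vector bundle over $\Sc$.
By the Cayley--Hamilton theorem, the sum in \eqref{cond} is a surjective
linear function of the $j$-th column of $\psi$, with values in $V$.
So the choices of $\psi$ form a subbundle of the trivial bundle $\Ac$,
with quotient $\bigoplus_jV/F_{d_j}$. In particular, the space of tuples
is smooth over $\Sc$.

The pairs $(X,g)$ with $g$ generating form a principal $\GL(V)$-bundle
over the Quot scheme of $r$-dimensional quotient modules of $\CC[z]^n$.
This scheme is proper over the space of characteristic polynomials.
Therefore the space of tuples has a quotient $\wt\Sc$ by $\GL(V)$, and
the map
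\[
\pr=(s,\psi):\wt\Sc\to\CC\times\Ac
\]
is proper. A $\GL(V)$-invariant cycle $Y$ on $\Sc$ gives a cycle $\wt Y$
on $\wt\Sc$ by pullback and descent. This operation is additive,
preserves effectivity, and commutes with taking the divisor of $s$ or
of $s-1$. A lower triangular matrix $h$ acts on $\wt\Sc$ by
$(g,\psi)\mapsto(gh^{-1},h\psi)$, with $g$ written as a row, and
$(\CC^*)^N$ scales the columns of $\psi$. These actions preserve $s$
and every $\wt Y$.

The restrictions of the class $\pr_*[\wt\Sc_y]$ to $s=0$ and to $s=1$
coincide in $A_T^*(\Ac)$. Since restriction to a divisor commutes with
proper pushforward, the first one is $[\pr_*\wt\Lambda_y]$. We compute
the second. Put $v=yw_0$. At $s=1$ the line $V_{v(i)}$ lies in
$F'_{d'_j}$ exactly when $j\le k_i$. So the component of $g$ in
$V_{v(i)}$ is an arbitrary surjection $\CC^{k_i}\to V_{v(i)}$. Modulo
$\GL(V)$, the data $(X,F,F',g)$ thus form the variety
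$\prod_i\PP^{k_i-1}$, and $V_{v(i)}$ is the tautological quotient line
on the $i$-th factor. Furthermore, $V/F_{d_j}=\bigoplus_{l_i>j}V_i$.
The subbundle of matrices $\psi$ therefore has the class
$\prod_i\prod_{j<l_i}(c_1(V_i)-u_j)$. Integrating over each projective
space by localization gives exactly the sums \eqref{H}. Hence
\[
[\pr_*\wt\Lambda_{vw_0}]=\prod_{i=1}^rH_{k_i\,l_{v(i)}}.
\]

Let $Y$ be the cycle of Lemma~\ref{lem:cc} for $y'=ww_0$, and put
$Z=\pr_*\wt Y$. Then $Z$ is effective, and $[Z]=I_w(x|u)$ because
$P_{vw_0,ww_0}=P_{w_0v,w_0w}$. At $s=0$ we have $X^r=0$. Since the
spaces $F_{d_j}$ are $X$-stable and increase with $j$, the conditions
\eqref{cond} are preserved when $\psi$ is multiplied on the right by an
upper triangular matrix over $K$. Both groups in the lemma are
connected, so they preserve each component of $Z$.
\end{proof}

The last lemma is the refinement of Graham's argument used by Gao and
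Xiong \cite{GX}; see also \cite[Chapter~19]{AF}. We include its short
proof.

\begin{lem}\label{lem:deg}
Let $T\ltimes U$ act linearly on a vector space $W$, where $T$ is a torus
and $U$ is unipotent, and let $U'\subset U$ be a $T$-stable closed
subgroup. The class of any subvariety $Z$ stable under $T\ltimes U'$ is
a finite sum $\sum f_j[Z_j]$, where the subvarieties $Z_j$ are stable
under $T\ltimes U$ and each $f_j$ is a product of weights of
$\Lie U/\Lie U'$.
\end{lem}

\begin{proof}
A proper subalgebra of a nilpotent Lie algebra is properly contained in
its normalizer. So by induction we may assume that $U'$ is normal and
$\Lie U=\Lie U'\oplus\CC\zeta$, where $\zeta$ has some weight $\chi$.
Let $\Gamma\subset\PP^1\times W$ be the closure of
$\bigcup_{t\in\CC}\{t\}\times\exp(t\zeta)Z$. It is stable under
$T\ltimes U$, where $T$ scales $t$ by $\chi$ and $U/U'$ acts on $\PP^1$
by translations. The relation $[0]-[\infty]=\chi$ in $A_T^1(\PP^1)$
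gives $[Z]=[\Gamma_\infty]+\chi\,[\Gamma']$, where $\Gamma_\infty$ is
the fibre at $\infty$ and $\Gamma'$ is the pushforward of $\Gamma$ to
$W$. Both cycles are effective and invariant under the connected group
$T\ltimes U$.
\end{proof}

We now prove (i). Let $U$ consist of the pairs $(h,g)$, where
$h\in\GL_n(\CC)$ is lower unitriangular and $g\in\GL_N(K)$ is upper
unitriangular modulo $z$. It acts on $\Ac$ by $\psi\mapsto h\psi g^{-1}$.
Let $U'$ be the subgroup where $g$ is upper triangular. The weights of
$\Lie U/\Lie U'$ have the form $u_j-u_i$ with $j>i$. By
Lemmas~\ref{lem:eff} and~\ref{lem:deg}, $I_w=\sum f_j[Z_j]$, where the
$f_j$ are products of such weights and the $Z_j$ are stable under
$T\ltimes U$.

The codimension of $Z_j$ is at most $\deg I_w$, whereas the locus
$\operatorname{rank}\psi(0)<n$ has codimension $N-n+1$. So for large $N$
a general point of $Z_j$ has $\operatorname{rank}\psi(0)=n$. Over a
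matrix of rank $n$, the elements $g\equiv1\bmod z$ act transitively on
the fibre of $\psi\mapsto\psi(0)$, since that matrix has a right inverse.
Thus $Z_j$ is the preimage of a subvariety of $\Mat_{n\times N}(\CC)$
stable under both triangular groups. That subvariety is a matrix
Schubert variety, so $[Z_j]$ is a double Schubert polynomial.

For (ii), enlarge $n$ and $N$ so that $\Sch_\tau(x;u)$ is the class of
a matrix Schubert variety $X_\tau\subset\Mat_{n\times N}(\CC)$. Let a
second torus $(\CC^*)^N$, with weights $u'$, act on the columns of $\Ac$
in place of the first. The cycle $Z\times X_\tau$ in
$\Ac\times\Mat_{n\times N}(\CC)$ has the class
$I_w(x|u')\,\Sch_\tau(x;u)$. Let $U$ be the unipotent group of maps
\[
(\psi,\theta)\mapsto\big(h(\psi+\theta\gamma),\ h\theta g^{-1}\big),
\]
where $h$ is as before, $g\in\GL_N(\CC)$ is upper unitriangular, and
$\gamma\in\Mat_{N\times N}(K)$. Let $U'$ be given by $\gamma=0$. It
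preserves $Z\times X_\tau$, and the weights of $\Lie U/\Lie U'$ are the
$u_i-u'_j$. For large $N$, each subvariety provided by
Lemma~\ref{lem:deg} has $\operatorname{rank}\theta=n$ at a general point.
It is then the product of $\Ac$ and a matrix Schubert variety, and (ii)
follows.
\end{proof}

The nonzero Kazhdan--Lusztig immanants of submatrices of a generic
$n\times N$ matrix, with repeated rows and columns allowed, form the
dual canonical basis of its coordinate ring \cite{Sk}. Those which are
polynomials in the maximal minors form the dual canonical basis of the
homogeneous coordinate ring of the Grassmannian; see \cite{Br}.

\begin{cor}
In any element of the dual canonical basis of the homogeneous coordinate
ring of a Grassmannian of $n$-planes, replace each Pl\"ucker coordinate
by the corresponding $s_\la(x\vt a)$. The result is a combination of
the $s_\nu(x\vt a)$ with positive coefficients.
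\end{cor}

\begin{proof}
The result is an immanant $I_w(x|u)$ with $u_i=a_{n-i+1}$, and it is
symmetric in $x_1,\dots,x_n$. So only permutations with no descent
other than $n$ occur in Theorem~\ref{thm:kl}(i). Their double Schubert
polynomials are the $s_\nu(x|u)$.
\end{proof}

\begin{cor}
Both parts of Theorem~\ref{thm:kl} hold for the immanant
$\sum_v\chi(v)\prod_iH_{k_i\,l_{v(i)}}$ of any irreducible character
$\chi$ of $S_r$.
\end{cor}

\begin{proof}
Character immanants are nonnegative integer combinations of
Kazhdan--Lusztig immanants \cite{H,RS2}.
\end{proof}

\begin{remark}
Put $u=0$ and $x_j=0$ for $j>k_1$. Then $(H_{k_il_j})$ becomes the
generalized Jacobi--Trudi matrix $(h_{l_j-k_i}(x_1,\dots,x_{k_1}))$,
and a common shift of the $k_i$ and $l_j$ makes the number of variables
arbitrarily large. By the transition formula of Lascoux and
Sch\"utzenberger, setting the last variables to zero preserves Schubert
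positivity. So Theorem~\ref{thm:kl}(i) contains Haiman's theorem
\cite[Theorem~1.5]{H}.
\end{remark}

\end{document}
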